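\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{intromain}{Theorem~\ref{main}}
\newtheorem*{introtwo}{Theorem~\ref{two}}

\newcommand{\C}{\mathcal{C}}

\title{Essential surfaces with many sheets and a characterisation of alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Howie and Greene characterised alternating knots using two spanning surfaces. We show that one of the two may be replaced by an arbitrary essential surface, with any number of sheets and any finite boundary slope. We prove a sharp inequality for such pairs in every non-trivial knot exterior, and show that equality can be attained exactly when the knot is alternating. This gives a sharp bound on boundary slopes in terms of the genus of the knot. We also prove a weaker inequality for two arbitrary essential surfaces.
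\end{abstract}

\renewcommand{\thesubsection}{\arabic{subsection}}

\subsection{Introduction}\label{introd}

Let $K$ be a non-trivial knot in $S^3$ with exterior $X$. Let $F$ be a compact surface properly embedded in $X$, whose boundary is a non-empty union of essential non-meridional curves. Then $F$ has a boundary slope $r(F)\in\mathbb{Q}$ and a number of sheets $m(F)$, which is the minimal number of points in which $\partial F$ meets a meridian. The spanning surfaces are those with one sheet. We call $F$ \emph{essential} if it has no closed components and the frontier of its regular neighbourhood is incompressible and boundary-incompressible. It need not be orientable or connected.

Howie~\cite[Theorem 2]{howie} proved that $K$ is alternating if and only if it has connected spanning surfaces $\Sigma$, $\Sigma'$ with
\[\chi(\Sigma)+\chi(\Sigma')+\frac12 i(\partial\Sigma,\partial\Sigma')=2,\tag{$\star$}\]
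where $i$ is the minimal geometric intersection number on $\partial X$. Greene~\cite{greene} independently gave a characterisation by definite spanning surfaces. These results have been extended to almost alternating knots~\cite{ito} and toroidally alternating knots~\cite{kim}, and the failure of $(\star)$ has been studied as an invariant~\cite{kpsr}. In each case both surfaces have one sheet.

Since $i(\partial F,\partial F')=m(F)\,m(F')\,|r(F)-r(F')|$, the natural extension of the left side of $(\star)$ is
\[E(F,F')=\frac{\chi(F)}{m(F)}+\frac{\chi(F')}{m(F')}+\frac12|r(F)-r(F')|.\]
Our main result removes the restriction on the sheets of one surface.

\begin{intromain}
Let $K$ be a non-trivial knot in $S^3$ with exterior $X$. Every connected spanning surface $\Sigma$ and every essential surface $F$ in $X$ satisfy
\[E(\Sigma,F)\leq 2.\]
Moreover, $K$ is alternating if and only if equality holds for some such pair.
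\end{intromain}

The surface $\Sigma$ may be compressible. Some hypothesis on $F$ is needed, since there are boundary-parallel annuli of every slope.

The theorem cannot be obtained by trading $F$ for a spanning surface which is at least as efficient. For example, the $(3,7)$-torus knot has signature $\pm8$, so the Gordon--Litherland formula~\cite{gl} shows that its spanning surfaces satisfy $\frac12|r|+\chi\leq 9$. Its essential annulus has $\frac12|r|+\chi/m=\frac{21}{2}$. Nor does $\Sigma\cup F$ collapse to a projection surface, as it does in~\cite{howie,greene}. Instead we count the disks of $F$ in the complement of $\Sigma$, using a height function on a spine of $\Sigma$. In the case of equality we construct a second spanning surface, and only then apply Howie's theorem.

Ichihara and Mizushima~\cite{im} proved that $E(F,F')\leq2$ for all pairs of essential surfaces when $K$ is a Montesinos knot of length at least three. Ichihara~\cite{ichihara} bounded differences of boundary slopes for hyperbolic knots which have a very full lamination with non-meridional degeneracy slope. Theorem~\ref{main} places no condition on the knot. Taking $\Sigma$ to be a Seifert surface gives
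\[|r(F)|\leq 4g(K)+2-\frac{2\chi(F)}{m(F)}\]
for every essential surface $F$. In particular, a toroidal slope $r$ of a hyperbolic knot has $|r|<4g(K)+4$. Teragaito~\cite{teragaito} conjectured that $|r|\leq 4g(K)$, which we do not prove. For earlier bounds on toroidal and Klein bottle surgeries, see~\cite{emgt,it}.

One would like Theorem~\ref{main} to hold for two arbitrary essential surfaces. We have not been able to prove or disprove this. What we can prove is the following.

\begin{introtwo}
Let $F$ and $F'$ be essential surfaces in the exterior of a non-trivial knot $K$. Then
\[|r(F)-r(F')|\leq 4\left(\frac{-\chi(F)}{m(F)}+\frac{-\chi(F')}{m(F')}\right)+4.\]
If $K$ is alternating, then $E(F,F')\leq2$; that is, the coefficient $4$ before the bracket can be replaced by $2$.
\end{introtwo}

For comparison, the cusp length estimates of Agol~\cite{agol} and Lackenby~\cite{lackenby} bound $|r(F)-r(F')|$ by $6$ times the bracket when $K$ is hyperbolic.

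Section~\ref{intsurf} encodes the intersection of $F$ and $\Sigma$ as a system of curves on a handlebody, and Section~\ref{counting} counts these curves. Theorem~\ref{main} and its corollaries are proved in Section~\ref{charac}, and Theorem~\ref{two} in Section~\ref{twosurf}.

\subsection{Intersections with a Spanning Surface}\label{intsurf}

Replacing an essential surface by the frontier of its regular neighbourhood doubles $\chi$ and $m$ and preserves $r$. So it does not change $E$, and we may work with two-sided essential surfaces. We give $\partial X$ a flat metric, and take meridians and boundaries of surfaces to be straight. Non-meridional curves are oriented in the direction of $K$. We write $b(Y)$ for the first Betti number of a surface or graph $Y$.

The first two lemmas are standard. The second is the parity rule of~\cite{cgls}; for spanning surfaces it says that all double arcs are standard in the sense of~\cite{howie}.

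\begin{lemma}\label{halfdisk}
Let $F$ be two-sided and essential. There is no disk $D\subset X$ with $\partial D=\alpha\cup\beta$, where $\alpha=D\cap F$ is an arc and $\beta=D\cap\partial X$ is a spanning arc of one of the annuli obtained by cutting $\partial X$ along $\partial F$.
\end{lemma}

\begin{proof}
By boundary-incompressibility, $\alpha$ cuts a disk $D'$ from $F$. The boundary of the disk $D\cup D'$ meets the core of that annulus once, so it is essential in $\partial X$. This is impossible since $K$ is non-trivial.
\end{proof}

\begin{lemma}\label{parity}
Let $F$ and $F'$ be transverse surfaces of different slopes, and let $\alpha$ be an arc of $F\cap F'$. At the two ends of $\alpha$, the directions of $\partial F$ point to the same side of $\alpha$ in $F$ if and only if the directions of $\partial F'$ point to opposite sides of $\alpha$ in $F'$.
\end{lemma}

\begin{proof}
Write a neighbourhood of $\alpha$ as $\alpha\times\mathbb{R}^2$, with $F$ and $F'$ lying over the coordinate axes. All crossings of $\partial F$ with $\partial F'$ have the same sign in $\partial X$, but $\partial X$ induces opposite orientations on the two end copies of $\mathbb{R}^2$. Hence exactly one of the two directions is reversed.
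\end{proof}

Let $\Sigma$ be a connected spanning surface and put $b=b(\Sigma)=1-\chi(\Sigma)\geq1$. The union of $N(K)$ and a regular neighbourhood of $\Sigma$ is a handlebody $N$ of genus $b$. Let $G=\partial N$, and let $V$ be the closure of $S^3\setminus N$. Then $G$ is the union of a double cover $\widetilde\Sigma$ of $\Sigma$ and an annulus $A\subset\partial X$.

Choose a maximal family $\{\gamma_e\}$ of disjoint, non-parallel essential arcs in $\Sigma$, and thicken each $\gamma_e$ to a band. We call this a \emph{band decomposition}. If $b=1$, there is one band and its complement is a rectangle. If $b\geq2$, the complement consists of hexagons. In that case the dual graph $\Theta$, which has a vertex for each hexagon and an edge $e$ for each band, is a connected cubic graph with $b(\Theta)=b$. It may have loops and multiple edges. A \emph{corner} of $\Theta$ is a pair of distinct half-edges at a vertex.

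The arc $\gamma_e$ and the meridian disks at its ends span a properly embedded disk $D_e\subset N$, which meets $K$ twice. Its boundary $c_e$ consists of the two lifts of $\gamma_e$ and two meridional arcs in $A$. The part of $G$ over a band is an annulus with core $c_e$, and the part over a hexagon is a pair of pants.

Now fix a sign, an integer $m\geq1$, and non-negative integer weights $w=(w_e)$. Put $|w|=\sum w_e$. Draw $w_e$ parallel copies of $\gamma_e$ in each band. Let $\Lambda\subset\partial X$ be a family of disjoint curves, transverse to the meridians and meeting each meridian $m$ times, which crosses $\partial\Sigma$ exactly at the ends of these arcs and always with the chosen sign. Define $\C(m,w)$ to be the system of closed curves on $G$ formed by $\Lambda\cap A$ and the lifts of the arcs to $\widetilde\Sigma$. The next lemma gives its Dehn--Thurston coordinates.

\begin{lemma}\label{strands}
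Over a hexagon, $\C(m,w)$ consists of $m$ parallel arcs joining each pair of boundary circles of the pair of pants. Over the band $e$, it consists of $2m$ spanning arcs of the annulus, which rotate the $2m$ cyclically ordered endpoints by $w_e$ places. The rotation has the same handedness over every band.
\end{lemma}

\begin{proof}
Along each of the three sides of a hexagon which lie in $\partial\Sigma$, the $m$ strands of $\Lambda$ do not cross $\partial\Sigma$. This gives the first statement.

Move along a band past one of the arcs $\alpha$. The proof of Lemma~\ref{parity} shows that, in this direction of travel, $\Lambda$ crosses $\Sigma$ in opposite normal directions at the two ends of $\alpha$. So each lift of $\alpha$ joins a strand arriving at one end to a strand departing from the other. Thus one strand passes from each meridional arc to the other, which is a rotation by one place. Its handedness depends only on the chosen sign and the orientation of $X$.
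\end{proof}

When $b\geq2$, each curve of $\C(m,w)$ therefore projects to a closed walk in $\Theta$ without backtracking. In total, each corner is used $m$ times and each edge $2m$ times.

At each end of a band, the $2m$ strands are divided into two \emph{bundles} of $m$ consecutive strands, one on each meridional arc. When $b\geq 2$, these correspond to the two corners containing that half-edge. The partitions into bundles at the two ends of the band $e$ agree if and only if $m$ divides $w_e$. If $w=mk$ for integer weights $k$, then $\C(m,w)$ consists of $m$ parallel copies of $\C(1,k)$.

Let $d(m,w)$ be the number of curves of $\C(m,w)$ which are null-homotopic in $V$.

\begin{lemma}\label{position}
Let $\Sigma_0$ be a connected spanning surface, and let $F$ be a two-sided essential surface with $m$ sheets and $r(F)\neq r(\Sigma_0)$. Then there is a connected spanning surface $\Sigma$ with $b=b(\Sigma)\leq b(\Sigma_0)$, together with a band decomposition, a sign and weights $w$, such that
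\[E(\Sigma_0,F)\leq E(\Sigma,F)\leq 1-b+\frac{d(m,w)}{m}.\]
\end{lemma}

\begin{proof}
Make the surfaces transverse. If a circle of intersection bounds a disk in $F$, surger the spanning surface along an innermost such disk and discard any closed component. This keeps the boundary fixed, removes a circle of intersection, and does not decrease the Euler characteristic. Repeating, we obtain $\Sigma$ such that no circle of $\Sigma\cap F$ bounds a disk in $F$.

Since $F$ is incompressible, no such circle bounds a disk in $\Sigma$ either. Then every arc of $\Sigma\cap F$ is essential in $\Sigma$, because an outermost inessential arc would contradict Lemma~\ref{halfdisk}. Choose a band decomposition in which every such arc is a copy of some $\gamma_e$, and let $w_e$ count these copies. Then $i(\partial\Sigma,\partial F)=2|w|$, and $F\cap G$ consists of $\C(m,w)$ and the lifts of the circles of intersection.

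No lift of a circle bounds a disk component of $F\cap V$. Hence
\[\chi(F)+|w|=\chi(F\cap V)\leq d(m,w).\]
Since $E(\Sigma,F)=1-b+(\chi(F)+|w|)/m$, the result follows.
\end{proof}

\subsection{Counting Curves}\label{counting}

A \emph{height function} on a graph is an injective real function on its vertices with exactly one local minimum and one local maximum. A corner is a \emph{peak} if both its edges lead to lower vertices, and a \emph{valley} if both lead to higher vertices. Height functions are essentially the $st$-numberings of Lempel, Even and Cederbaum~\cite{lec}. Counting closed paths by their extrema is also the idea behind the proofs of Wise's $w$-cycles conjecture in~\cite{hw,lw}. Recall that a bridge is an edge whose removal disconnects a graph.

\begin{lemma}\label{height}
Let $B$ be a connected bridgeless graph with at least two vertices, all of degree at most three. A height function on a connected bridgeless subgraph with at least two vertices extends to a height function on $B$ with the same minimum and maximum. In particular, any two distinct vertices of $B$ are the minimum and maximum of some height function.
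\end{lemma}

\begin{proof}
Suppose that the function is defined on $H\neq B$. Take an edge outside $H$ at a vertex $x\in H$, and follow a cycle through this edge until it first returns to $H$, at $y$. Since $x$ has degree at least two in $H$ and at most three in $B$, we have $y\neq x$. Extend the function strictly monotonically along this path, and repeat.

Any two vertices of $B$ are joined by two edge-disjoint paths. By the degree bound these form a cycle, and we may start from a height function on that cycle.
\end{proof}

In the next two lemmas $b\geq2$. For a subgraph $B\subset\Theta$, let $G_B$ be the part of $G$ over its vertices and edges. If $B$ is connected, then $G_B$ has genus $b(B)$. We say that a curve of $\C(m,w)$ \emph{lies in} $B$ if its walk does.

\begin{lemma}\label{block}
Let $B\neq\Theta$ be a connected bridgeless subgraph with $b(B)\geq1$. At most $m\,b(B)$ curves of $\C(m,w)$ lie in $B$. Any family of more than $m(b(B)-\frac12)$ of these contains $b(B)$ curves along which surgery turns $G_B$ into a connected planar surface.
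\end{lemma}

\begin{proof}
For the last statement it suffices to find $b(B)$ curves in the family which are independent in $H_1(B;\mathbb{Q})$. They are then independent in the closed surface of genus $b(B)$ obtained by capping off $G_B$. If $B$ is a single loop, every curve in $B$ uses its one corner and is non-zero in homology, so we are done.

Otherwise, choose a height function on $B$ whose maximum has degree two in $B$. Every vertex except the minimum has one or two descending edges in $B$. Counting edges shows that there are exactly $b(B)$ peaks, at distinct vertices. Every curve in $B$ uses a peak, and each peak is used at most $m$ times, which proves the first statement.

Suppose that the family has $n>m(b(B)-\frac12)$ members, and that $n_1$ of them pass through a peak only once. Then $n_1+2(n-n_1)\leq m\,b(B)$, so $n_1>m(b(B)-1)$. Hence each peak is the only peak of some member of the family. That curve traverses each edge of the peak once, and visits no higher vertex. Ordering these $b(B)$ curves by their highest vertices shows that they are independent.
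\end{proof}

\begin{lemma}\label{bridged}
Suppose that $\Theta$ has a bridge, and that there is no bridge $e$ for which $c_e$ is null-homotopic in $V$. Then $d(m,w)\leq mb$.
\end{lemma}

\begin{proof}
Call the components left after deleting all bridges \emph{blocks}. Collapsing each block to a point gives a tree. For a block $B$, let $n_B$ be the number of null-homotopic curves which lie in $B$. Let $t_B$ be the number of curves which use exactly one of the bridges incident to $B$, possibly several times. A curve which does not lie in a block covers a subtree with at least two leaves. Thus
\[2d(m,w)\leq\sum_B(2n_B+t_B).\]
Since $\sum_B b(B)=b$, it is enough to show that $2n_B+t_B\leq 2m\,b(B)$ for each $B$. If $B$ has no edges, then $n_B=t_B=0$ because the walks do not backtrack.

Suppose that $B$ is incident to just one bridge $e$. A curve using $e$ does so at least twice, so $t_B\leq m$. If $n_B>m(b(B)-\frac12)$, then by Lemma~\ref{block}, surgery along null-homotopic curves turns $G_B$ into a disk. This makes $c_e$ null-homotopic in $V$, contrary to hypothesis. Hence $2n_B+t_B\leq2m\,b(B)$.

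Finally, suppose that $B$ has edges and is incident to at least two bridges. Then it has at least two vertices of degree two in $B$. Take these as the minimum and maximum of a height function on $B$, so that $B$ has $b(B)$ peaks and $b(B)$ valleys. A curve lying in $B$ uses at least one of each. A curve counted by $t_B$ contains a non-trivial closed walk in $B$, based at the end $x$ of its bridge. The highest and lowest vertices of this walk cannot both be $x$, so the curve uses a peak or a valley of $B$. The required inequality follows.
\end{proof}

The remaining case is the one in which alternating diagrams appear.

\begin{lemma}\label{bridgeless}
Suppose that $b=1$, or that $b\geq2$ and $\Theta$ has no bridge. Then $\C(m,w)$ has at most $m(b+1)$ curves. If $d(m,w)=m(b+1)$, then there are weights $k$ with $d(1,k)=b+1$.
\end{lemma}

\begin{proof}
Let $b=1$. Every curve meets $c_e$, so there are at most $2m$ curves. If there are exactly $2m$, each closes up after one circuit. The bundles run in parallel over the rectangle, so the partitions at the two ends of the band agree. Thus $m$ divides $w_e$, and we take $k=w/m$.

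Let $b\geq2$ and take any height function on $\Theta$. The maximum has three descending edges and carries three peaks. Counting edges shows that exactly $b-2$ other vertices have two descending edges. So there are $b+1$ peaks, each used $m$ times, and hence at most $m(b+1)$ curves.

Now suppose that $d(m,w)=m(b+1)$. Then all the curves are null-homotopic, and
\begin{equation}\label{onepeak}
\text{for every height function, each curve passes through a peak just once.}
\end{equation}
Any vertex can be the maximum, so no curve visits a vertex twice. Thus each curve projects to a cycle of $\Theta$.

Given an edge $e_1$, let $S$ consist of $e_1$ and the bridges of $\Theta\setminus e_1$. These sets are the series classes of $\Theta$, and they partition its edges. We can write $S=\{e_1,\ldots,e_s\}$ so that the components $P_1,\ldots,P_s$ of $\Theta\setminus S$ are bridgeless and arranged in a ring, with $P_j$ between $e_{j-1}$ and $e_j$, indices being taken modulo $s$. These edges attach to $P_j$ at two distinct vertices $u_j$ and $v_j$, since $\Theta$ is cubic and bridgeless. A cycle using one edge of $S$ uses all of them, so exactly $2m$ curves run through $S$.

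\medskip\noindent\emph{Step 1: the curves through $S$ are partitioned into bundles in the same way at $u_j$ and at $v_j$.}

Take a cycle in $P_j$ through $u=u_j$ and $v=v_j$, made of two paths $Z_1$ and $Z_2$ from $u$ to $v$. These paths contain both edges of $P_j$ at $u$ and both at $v$. If the claim fails, then after renaming, some curve $C$ through $S$ uses the edge of $Z_1$ at $u$ and the edge of $Z_2$ at $v$. Since $C$ projects to a cycle, neither $Z_1$ nor $Z_2$ is a single edge.

Let $W$ be the path from $u$ to $v$ which $C$ follows outside $P_j$. Choose a height function on $Z_1\cup Z_2\cup W$ which increases along $W$, with the interior vertices of $Z_1$ above all of $W$ and those of $Z_2$ below all of $W$. Extend it to $\Theta$ by Lemma~\ref{height}. Then $C$ has a peak at $v$, but it also visits a higher vertex, namely the neighbour of $u$ on $Z_1$. This contradicts~\eqref{onepeak}.

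\medskip\noindent\emph{Step 2: for $2\leq j\leq s$, replacing $(w_{e_{j-1}},w_{e_j})$ by $(w_{e_{j-1}}+w_{e_j},0)$ preserves the equation $d(m,w)=m(b+1)$.}

There are $m(b-1)$ curves which avoid $S$, and $\sum_j b(P_j)=b-1$. By Lemma~\ref{block}, exactly $m\,b(P_j)$ curves lie in each $P_j$, and surgery along some of them turns $G_{P_j}$ into an annulus. Let $\widehat G$ be the result of this surgery on $G$. The surgery curves are null-homotopic in $V$, so the inclusion of the rest of $G$ extends to a map $\widehat G\to V$.

Together with the annuli over $e_{j-1}$ and $e_j$, the new annulus forms one long annulus in $\widehat G$. The curves through $S$ cross it in $2m$ spanning arcs. By Lemma~\ref{strands}, the change of weights preserves the total rotation of these arcs. Therefore it changes the curves through $S$ by an isotopy in $\widehat G$, which preserves their number and their free homotopy classes in $V$. The curves avoiding $S$ are unchanged. This proves the claim.

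\medskip
Applying Step 2 repeatedly, we may assume that in each series class $w_{e_2}=\cdots=w_{e_s}=0$. Step 1 holds for these new weights as well. The partition into bundles is now preserved across every $P_j$ and across $e_2,\ldots,e_s$. Going around the ring, we see that the partitions at the two ends of $e_1$ agree, so $m$ divides $w_{e_1}$. Hence $w=mk$ for integer weights $k$, and $\C(m,w)$ consists of $m$ parallel copies of $\C(1,k)$. It follows that $d(1,k)=b+1$.
\end{proof}

\subsection{Characterisation}\label{charac}

We can now prove the main result.

\begin{theorem}\label{main}
Let $K$ be a non-trivial knot in $S^3$ with exterior $X$. Every connected spanning surface $\Sigma$ and every essential surface $F$ in $X$ satisfy
\[E(\Sigma,F)\leq 2.\]
Moreover, $K$ is alternating if and only if equality holds for some such pair.
\end{theorem}

\begin{proof}
The checkerboard surfaces of a reduced alternating diagram are essential~\cite{aumann,ozawa} and satisfy $(\star)$. So equality is attained if $K$ is alternating.

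We prove by induction on $b(\Sigma)$, for all non-trivial knots at once, that $E(\Sigma,F)\leq 2$, with equality only if $K$ is alternating. We may assume that $F$ is two-sided. Put $m=m(F)$. If $r(F)=r(\Sigma)$, then $E(\Sigma,F)\leq0$. Otherwise, by Lemma~\ref{position}, we may assume that $\Sigma$ has a band decomposition and weights with
\[E(\Sigma,F)\leq 1-b+\frac{d(m,w)}{m}.\]

Suppose first that $b=1$ or $\Theta$ is bridgeless. Lemma~\ref{bridgeless} gives $E(\Sigma,F)\leq2$. If equality holds, it also gives weights $k$ such that $\C(1,k)$ consists of $b+1$ curves, all null-homotopic in $V$. By Dehn's lemma and an innermost circle argument, these curves bound disjoint disks in $V$.

Over each of the $|k|$ arcs in $\Sigma$ used to define $\C(1,k)$, there is a vertical rectangle in the neighbourhood of $\Sigma$ joining the two lifts of the arc. The disks and rectangles form a properly embedded surface $\Sigma'\subset X$, whose boundary is the one-sheeted curve $\Lambda$. Every component of $\Sigma'$ meets $\partial X$, so $\Sigma'$ is a connected spanning surface. We have
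\[\chi(\Sigma')=b+1-|k|\qquad\text{and}\qquad i(\partial\Sigma,\partial\Sigma')=2|k|.\]
Thus $\Sigma$ and $\Sigma'$ satisfy $(\star)$, and $K$ is alternating by Howie's theorem.

Now suppose that $\Theta$ has a bridge. If no bridge $e$ has $c_e$ null-homotopic in $V$, then $E(\Sigma,F)\leq1$ by Lemma~\ref{bridged}. So assume that $e$ is a bridge and that $c_e$ bounds a disk in $V$, which we may take to be embedded. Its union with $D_e$ is a sphere meeting $K$ in two points and $\Sigma$ in $\gamma_e$. This sphere expresses $K$ as $K_1\#K_2$, and $\Sigma$ as a boundary connected sum of connected spanning surfaces $\Sigma_1$ and $\Sigma_2$. As $\gamma_e$ is essential, $b(\Sigma_j)<b$ for $j=1,2$. Also
\[\chi(\Sigma)=\chi(\Sigma_1)+\chi(\Sigma_2)-1,\qquad r(\Sigma)=r(\Sigma_1)+r(\Sigma_2).\]

Suppose that one summand, say $K_2$, is trivial. The Gordon--Litherland formula~\cite{gl} says that the signature of $K_2$ differs from $\pm\frac12r(\Sigma_2)$ by the signature of a form on $H_1(\Sigma_2)$. Hence $\frac12|r(\Sigma_2)|\leq b(\Sigma_2)$. Regarding $\Sigma_1$ as a spanning surface for $K$, we obtain $E(\Sigma,F)\leq E(\Sigma_1,F)$, and we are done by induction.

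It remains to treat the case where both summands are non-trivial. The sphere meets $X$ in an annulus $R$ with meridional boundary, which cuts $X$ into the exteriors $X_1$ and $X_2$ of $K_1$ and $K_2$. Since $F$ is incompressible and $X$ is irreducible, we can isotope $F$ to remove all circles of $F\cap R$ which are trivial in $R$. By Lemma~\ref{halfdisk} there are no inessential arcs in $R$. So $F\cap R$ consists of $m$ spanning arcs of $R$. Let $F_j=F\cap X_j$. This is a two-sided surface with $m$ sheets and no closed components.

We check that $F_j$ is essential in $X_j$. It is incompressible, because a disk in the interior of $F$ with boundary in the interior of $F_j$ cannot meet an arc of $F\cap R$. In a knot exterior, a connected two-sided incompressible surface which is boundary-compressible is a boundary-parallel annulus~\cite[Section 1.2]{hatcher}. So if $F_j$ were boundary-compressible, it would contain such an annulus. An outermost one has a boundary-compressing disk which meets $\partial X_j$ in an arc of a meridian, and we can choose that meridian disjoint from $R$. This disk contradicts Lemma~\ref{halfdisk} for $F$.

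Choose preferred longitudes of $X_1$ and $X_2$ which meet $R$ in the same spanning arc. Their remaining parts form a preferred longitude of $X$. When we add their algebraic intersection numbers with $\partial F_1$ and $\partial F_2$, the contributions from $R$ cancel. Therefore $r(F)=r(F_1)+r(F_2)$. Since $\chi(F)=\chi(F_1)+\chi(F_2)-m$, the triangle inequality and induction give
\[E(\Sigma,F)\leq E(\Sigma_1,F_1)+E(\Sigma_2,F_2)-2\leq2.\]
If $E(\Sigma,F)=2$, then $K_1$ and $K_2$ are both alternating by induction, and hence so is $K$.
\end{proof}

\begin{corollary}\label{genus}
Let $K$ be a non-trivial knot of genus $g$, and let $F$ be an essential surface in its exterior. Then
\[|r(F)|\leq 4g+2-\frac{2\chi(F)}{m(F)},\]
and the inequality is strict unless $K$ is alternating. If $K$ is hyperbolic and $r$-surgery on $K$ contains an incompressible torus, then $|r|<4g+4$.
\end{corollary}

\begin{proof}
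For the first statement, apply Theorem~\ref{main} to a Seifert surface of genus $g$. For the second, take an incompressible torus which meets the core of the surgery minimally. Since $K$ is hyperbolic, this torus meets $X$ in an essential punctured torus $F$ of slope $r$, and $-\chi(F)=|\partial F|\leq m(F)$. This gives $|r|<4g+4$ if $K$ is not alternating. If $K$ is alternating, then $|r|\leq4g$ by a theorem of Teragaito~\cite{teragaito}.
\end{proof}

The first bound is attained for every $g$, by the M\"obius band spanning the $(2,2g+1)$-torus knot.

Theorem~\ref{main} also strengthens a result on the coloured Jones polynomial. Suppose that a non-trivial knot $K$ satisfies the strong slope conjecture and has Jones period one. Suppose also that twice the span of its $n$-th coloured Jones polynomial is $cn^2+(2-c)n-2$, in the normalisation of~\cite{kalfagianni}. Kalfagianni~\cite[Section 4]{kalfagianni} showed that $K$ is alternating provided that both Jones surfaces can be taken to be spanning surfaces. The hypotheses say that the two Jones surfaces have slopes differing by $2c$, and that their values of $\chi/m$ add to $2-c$. So by Theorem~\ref{main}, it is enough for one of them to be a spanning surface.

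\subsection{Two Essential Surfaces}\label{twosurf}

When neither surface has one sheet, we use a different argument. It builds an abstract substitute for the projection sphere.

\begin{theorem}\label{two}
Let $F$ and $F'$ be essential surfaces in the exterior of a non-trivial knot $K$. Then
\[|r(F)-r(F')|\leq 4\left(\frac{-\chi(F)}{m(F)}+\frac{-\chi(F')}{m(F')}\right)+4.\]
If $K$ is alternating, then $E(F,F')\leq2$; that is, the coefficient $4$ before the bracket can be replaced by $2$.
\end{theorem}

\begin{proof}
We may assume that $r(F)\geq r(F')$. If $K$ is alternating, choose connected spanning surfaces satisfying $(\star)$, with $r(\Sigma)\geq r(\Sigma')$. Then Theorem~\ref{main} gives
\[E(F,F')+2=E(F,F')+E(\Sigma,\Sigma')\leq E(\Sigma',F)+E(\Sigma,F')\leq4.\]

For the general statement, assume that the surfaces are two-sided and have different slopes. Put $m=m(F)$ and $m'=m(F')$. Isotope the surfaces so that no circle of intersection bounds a disk in either. By Lemma~\ref{halfdisk}, the arcs of intersection are essential in both. Let $a$ be the number of arcs, and let $Q$ be the set of their $2a=mm'|r(F)-r(F')|$ endpoints.

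Let $\rho$ and $\rho'$ be the permutations of $Q$ which move each point to the next one along $\partial F$ and $\partial F'$ respectively. Identify the universal cover of $\partial X$ with $\mathbb{R}^2$, so that $\partial F$ and $\partial F'$ lift to the positively oriented horizontal and vertical integer lines. A meridian acts as translation by $\pm(m',-m)$. Hence $\rho^{m'}=(\rho')^m$, and this permutation $\tau$ has at most $mm'$ cycles.

Let $\Omega=Q\times\{\pm1\}$, where the sign records a direction along the boundary curves. Define an involution $I$ of $\Omega$ by pairing two elements at opposite ends of an arc when their directions along $\partial F$ point to the same side of the arc in $F$. Define $I'$ similarly using $F'$. Put
\[J(p,\epsilon)=(p,-\epsilon),\qquad U(p,\epsilon)=(\rho^{\epsilon}p,\epsilon),\qquad T(p,\epsilon)=(\tau^{\epsilon}p,-\epsilon).\]
Then $T=JU^{m'}$, and Lemma~\ref{parity} says that $I'=IJ=JI$.

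Form a $4$-valent graph with a vertex for each arc and with $\Omega$ as its set of half-edges, paired by $T$. Attach a disk along each orbit of $\langle T,I\rangle$ and each orbit of $\langle T,I'\rangle$. Let $f$ and $f'$ be the numbers of disks of these two kinds. At each vertex, $I$ and $I'$ join the four half-edges in a cycle, so the result is a closed surface. Each component contains a cycle of $\tau$, so there are at most $mm'$ components. Computing the Euler characteristic gives
\begin{equation}\label{euler}
f+f'-a\leq 2mm'.
\end{equation}

We now bound $f$ from below. For a permutation $\pi$ of $\Omega$, let $\|\pi\|$ be $4a$ minus its number of cycles. This is the least number of transpositions with product $\pi$, so it is subadditive and invariant under conjugation. Put $\pi_t=I'U^t$. Then $\pi_{m'}=IT$ has $2f$ cycles, so its square has at most $4f$ cycles.

For any permutations $Y$ and $U$, the identity
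\[Y^tU^t=\bigl(Y^{t-1}(YU)Y^{1-t}\bigr)Y^{t-1}U^{t-1}\]
shows that $Y^tU^t$ is a product of $t$ conjugates of $YU$. Taking $Y=I'UI'$, we see that $\pi_t^2$ is a product of $t$ conjugates of $\pi_1^2$. Therefore
\begin{equation}\label{perm}
4a-4f\leq\|\pi_{m'}^2\|\leq m'\|\pi_1^2\|.
\end{equation}

Cut $F$ along $F\cap F'$ into faces $\Phi$, and let $n(\Phi)$ be the number of arc sides in $\partial\Phi$. Then
\[-\chi(F)=\sum_\Phi\Bigl(\tfrac12 n(\Phi)-\chi(\Phi)\Bigr).\]
A boundary circle of a face with $n\geq1$ arc sides gives two $n$-cycles of $\pi_1$. It contributes $2(n-2)$ to $\|\pi_1^2\|$ if $n$ is even, and $2(n-1)$ if $n$ is odd. A disk face has $n\geq2$, so it contributes at most $4(n-2)$. Any other face contributes at most $2n(\Phi)$. In both cases the contribution is at most $8(\frac12n(\Phi)-\chi(\Phi))$. Hence $\|\pi_1^2\|\leq-8\chi(F)$, and~\eqref{perm} gives $f\geq a+2m'\chi(F)$.

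By symmetry, $f'\geq a+2m\chi(F')$. Substituting into~\eqref{euler},
\[a\leq-2m'\chi(F)-2m\chi(F')+2mm',\]
which is the required inequality.
\end{proof}

The factor of two is lost only at disk faces with an odd number of arc sides. If neither surface has such a face, the same calculation gives $\|\pi_1^2\|\leq-4\chi(F)$, and likewise for $F'$, so that $E(F,F')\leq2$. It remains open whether $E(F,F')\leq 2$ for all pairs of essential surfaces, and whether equality forces the knot to be alternating.

\begin{thebibliography}{99}

\bibitem{agol} I.~Agol. Bounds on exceptional Dehn filling. \emph{Geom. Topol.}, 4:431--449, 2000.

\bibitem{aumann} R.~J. Aumann. Asphericity of alternating knots. \emph{Ann. of Math.}, 64:374--392, 1956.

\bibitem{cgls} M.~Culler, C.~McA. Gordon, J.~Luecke and P.~B. Shalen. Dehn surgery on knots. \emph{Ann. of Math.}, 125:237--300, 1987.

\bibitem{emgt} M.~Eudave-Mu\~noz and A.~Guzm\'an-Trist\'an. Toroidal surgeries and the genus of a knot. \emph{Osaka J. Math.}, 56:549--575, 2019.

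\bibitem{gl} C.~McA. Gordon and R.~A. Litherland. On the signature of a link. \emph{Invent. Math.}, 47:53--69, 1978.

\bibitem{greene} J.~E. Greene. Alternating links and definite surfaces. arXiv:1511.06329.

\bibitem{hatcher} A.~Hatcher. \emph{Notes on basic 3-manifold topology}.

\bibitem{hw} J.~Helfer and D.~T. Wise. Counting cycles in labeled graphs: the nonpositive immersion property for one-relator groups. \emph{Int. Math. Res. Not.}, 2016.

\bibitem{howie} J.~Howie. A characterisation of alternating knot exteriors. arXiv:1511.04945.

\bibitem{ichihara} K.~Ichihara. Degeneracy slopes, boundary slopes and exceptional surgery slopes. arXiv:2507.20734.

\bibitem{im} K.~Ichihara and S.~Mizushima. Bounds on numerical boundary slopes for Montesinos knots. arXiv:math/0503190.

\bibitem{it} K.~Ichihara and M.~Teragaito. Klein bottle surgery and genera of knots. \emph{Pacific J. Math.}, 210:317--333, 2003.

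\bibitem{ito} T.~Ito. A characterization of almost alternating knots. arXiv:1606.00558.

\bibitem{kalfagianni} E.~Kalfagianni. Remarks on Jones slopes and surfaces of knots. arXiv:2002.12367.

\bibitem{kim} S.~Kim. A topological characterization of toroidally alternating knots. arXiv:1608.00521.

\bibitem{kpsr} J.~Knihs, J.~Patel, J.~M. Sabloff and T.~Rugg. A refinement of the spanning surface defect in 3 and 4 dimensions. arXiv:2602.13186.

\bibitem{lackenby} M.~Lackenby. Word hyperbolic Dehn surgery. \emph{Invent. Math.}, 140:243--282, 2000.

\bibitem{lec} A.~Lempel, S.~Even and I.~Cederbaum. An algorithm for planarity testing of graphs. In \emph{Theory of Graphs (Rome, 1966)}, pages 215--232. Gordon and Breach, 1967.

\bibitem{lw} L.~Louder and H.~Wilton. Stackings and the $W$-cycles conjecture. \emph{Canad. Math. Bull.}, 60:604--612, 2017.

\bibitem{ozawa} M.~Ozawa. Essential state surfaces for knots and links. \emph{J. Aust. Math. Soc.}, 91:391--404, 2011.

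\bibitem{teragaito} M.~Teragaito. Toroidal surgeries on hyperbolic knots, II. \emph{Asian J. Math.}, 7:139--146, 2003.

\end{thebibliography}

\end{document}
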